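\documentclass{ws-ijmpa}

\begin{document}

\title{LIGHT CHARGINOS AT HADRON COLLIDERS:\\ CROSS-SECTIONS FOR ARBITRARY MIXING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the MSSM with heavy scalars, chargino and neutralino production rates are usually calculated point by point in the parameter space. We derive limits which hold at all points at once. The $W$ couplings of a chargino define a positive distribution of neutralino masses, and its three lowest moments are fixed exactly by the chargino mass matrix. This gives lower and upper limits on the chargino--neutralino cross-section which depend on the chargino mass $m$ alone. They are valid for arbitrary complex $M_1$, $M_2$, $\mu$ and any $\tan\beta$, at the lowest electroweak order and to all orders in QCD. For small $M_W/m$ we also find the true extremes. The largest cross-section is that of a pure wino. The smallest one lies below that of a pure higgsino by a fraction $C(\beta)M_W^2/m^2$, up to higher orders, and we determine the coefficient $C(\beta)$.
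\end{abstract}

\section{Introduction}
\label{intro}

If squarks and sleptons are heavy, the weak production of charginos and neutralinos becomes one of the main ways to look for supersymmetry. Bogachev, Gladyshev, Kazakov and Nechaev~\cite{BGKN} studied this situation in the region of mSUGRA preferred by the EGRET data. They found that the weak cross-sections there are large, with leptonic final states at the level of a fraction of a pb.

That region has not survived. The gamma ray excess was not confirmed by Fermi-LAT~\cite{Fermi}, and the latest global fit to the LHC data requires the second neutralino to be heavier than about 760~GeV if the lightest one is a light bino~\cite{GAMBIT}. The limits depend strongly on the spectrum and on the mixing, so one now has to treat $M_1$, $M_2$, $\mu$ and $\tan\beta$ as independent parameters.

At a given point of this space the cross-sections are known at NLO~\cite{NLO}, at NLO+NLL~\cite{NLL} and at approximate NNLO+NNLL~\cite{NNLL}, and there are fast interpolations between the points~\cite{DeepXS}. Much less is known about the space as a whole. In the limits of no mixing the wino cross-section is twice the higgsino one, the latter being summed over two neutralinos~\cite{Endo}. Numerical studies~\cite{Han,Chak} cover many mixed cases, and the rates are typically found between these two values~\cite{Chak}. There are also exact sum rules for chargino and neutralino production in $e^+e^-$ collisions~\cite{Choi}, but they apply directly to the cross-sections only at asymptotic energies. Production at a hadron collider is dominated by the threshold region, where the masses cannot be neglected. We know of no earlier limits proved for arbitrary mixing in this case.

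We show below that the mass effects are controlled by two further sum rules, of the first and second order in the mass differences. As a result, the large weak cross-section found in Ref.~\refcite{BGKN} for one region becomes a guaranteed minimum for every chargino of a given mass. The explicit limits, valid without any expansion, are eqs.~(\ref{band}) and (\ref{floor}). The true minimum and maximum for small $M_W/m$ are given by eqs.~(\ref{min}) and (\ref{max}). In particular, the pure higgsino turns out not to be the minimum.

\section{Features of the heavy scalar region}
\label{sec:region}

We consider the MSSM with decoupled sfermions and heavy Higgs bosons, at the lowest order in the electroweak couplings. The chargino and neutralino mass matrices are~\cite{HK}
\begin{equation}
X=\left(\begin{array}{cc} M_2&\sqrt2M_Ws_\beta\\ \sqrt2M_Wc_\beta&\mu\end{array}\right),
\end{equation}
\begin{equation}
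Y=\left(\begin{array}{cccc}
M_1&0&-\tau M_Wc_\beta&\tau M_Ws_\beta\\
0&M_2&M_Wc_\beta&-M_Ws_\beta\\
-\tau M_Wc_\beta&M_Wc_\beta&0&-\mu\\
\tau M_Ws_\beta&-M_Ws_\beta&-\mu&0
\end{array}\right),
\end{equation}
where $s_\beta=\sin\beta$, $c_\beta=\cos\beta$, $0<\beta<\pi/2$, and $\tau=\tan\theta_W<1$. The parameters $M_1$, $M_2$ and $\mu$ are arbitrary complex numbers.

Let $m>M_W$ be the mass of the light chargino and $rm$, with $r>1$, that of the heavy one. The light state is described by unit vectors $u$ and $v$ obeying
\begin{equation}
Xv=mu^*,\qquad X^Tu=mv^*.
\label{eig}
\end{equation}
We use the notation
\begin{equation}
\epsilon=\frac{M_W}{m},\qquad w=\frac{|u_1|^2+|v_1|^2}{2},\qquad
\eta=\sin2\beta\cos\delta,\qquad \delta=\arg\det X .
\end{equation}
Here $w\in[0,1]$ is the wino fraction of the light chargino. Throughout the paper $y$ denotes a mass of either sign in units of $m$, and $x=y-1$. For a function $G(y)$ we define the two-point average
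\begin{equation}
\langle G\rangle_{r,\eta}=\frac{1+\eta}{2}\,G(r)+\frac{1-\eta}{2}\,G(-r).
\end{equation}

We shall need an exact relation between the mixing and the masses. The singular value decomposition of $X$ gives
\begin{eqnarray}
M_2/m&=&u_1^*v_1^*+re^{i\delta}u_2v_2,\label{m2}\\
\sqrt2\,\epsilon s_\beta&=&u_1^*v_2^*-re^{i\delta}u_2v_1,\qquad
\sqrt2\,\epsilon c_\beta=u_2^*v_1^*-re^{i\delta}u_1v_2.\nonumber
\end{eqnarray}
The last two equations and their conjugates are solved by
\begin{equation}
u_1v_2=-\sqrt2\,\epsilon\,\frac{s_\beta+re^{-i\delta}c_\beta}{r^2-1},\qquad
u_2v_1=-\sqrt2\,\epsilon\,\frac{c_\beta+re^{-i\delta}s_\beta}{r^2-1}.
\label{uv}
\end{equation}
Since $|u_1v_2|^2+|u_2v_1|^2=2w-2|u_1v_1|^2$, it follows that
\begin{equation}
w-|u_1v_1|^2=\epsilon^2\,\frac{1+r^2+2\eta r}{(r^2-1)^2}
=\epsilon^2\langle x^{-2}\rangle_{r,\eta}.
\label{wid}
\end{equation}

\section{Chargino--neutralino production and sum rules}
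\label{sec:sum}

Our object is the cross-section
\begin{equation}
\sigma=\sum_{j=1}^4\sigma(pp\to\tilde\chi_1^\pm\tilde\chi^0_j+\mbox{anything}).
\end{equation}
Everything below holds equally for each charge separately and for $p\bar p$ collisions.

Let $n_j$ be orthonormal vectors with $Yn_j=m_jn_j^*$, where $m_j\ge0$ are the neutralino masses. The $W\tilde\chi_1^\pm\tilde\chi_j^0$ vertex is $g_2\gamma^\mu(O^L_jP_L+O^R_jP_R)$, where~\cite{HK} $O_j^L=n_j^\dagger t_L$, $O_j^R=(n_j^\dagger t_R)^*$ and
\begin{equation}
t_L=\Big(0,\,v_1,\,0,\,-\frac{v_2}{\sqrt2}\Big),\qquad
t_R=\Big(0,\,u_1,\,\frac{u_2}{\sqrt2},\,0\Big).
\end{equation}
Let $\nu$ be the positive distribution which has the weights $|O_j^L\pm O_j^R|^2/2$ at the eight points $y=\pm m_j/m$. As shown in the Appendix, to all orders in QCD
\begin{equation}
\sigma=\sigma_H(m)\int f(y)\,d\nu(y),\qquad
\sigma_H(m)=F(m,m),\qquad f(y)=\frac{F(m,ym)}{F(m,m)},
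\label{master}
\end{equation}
where
\begin{equation}
F(a,b)=2\int dQ\,L(Q)\,
{\cal A}\Big(\frac{(a-b)^2}{Q^2}\Big)\,{\cal V}\Big(\frac{(a+b)^2}{Q^2}\Big),
\label{F}
\end{equation}
$$
{\cal A}(z)=(1-z)_+^{3/2},\qquad {\cal V}(z)=(1-z)_+^{1/2}(1+z/2),\qquad (z)_+=\max(z,0).
$$
Here $L(Q)=d\sigma(pp\to\ell\nu_\ell)/dQ$ is the Standard Model Drell--Yan mass spectrum for one lepton flavour, which is known to N$^3$LO~\cite{N3LO}. The pure higgsino cross-section is $\sigma_H$, and the pure wino one is $2\sigma_H$.

We assume only that $\sigma_H(m)>0$ and that for $Q\ge m$, that is above the $W$ peak, $L$ is a smooth nonincreasing function which vanishes beyond the collider energy. The following properties are then proved in the Appendix:
\begin{itemize}
\item[(a)] $f\ge0$, and $f(y)\le1$ for $|y|\ge1$;
\item[(b)] $f$ is bounded, Lipschitz, and smooth near $y=1$;
\item[(c)] $W(\lambda)=\sigma_H(\lambda m)/\sigma_H(m)$ is nonincreasing and convex for $\lambda\ge1/2$.
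\end{itemize}

At fixed $m$ all the dependence on the SUSY parameters is in $\nu$. Its lowest moments $S_n=\int x^n d\nu$ are given exactly by
\begin{eqnarray}
S_0&=&1+w,\nonumber\\
S_1&=&\epsilon^2\,\frac{1+\eta r}{r^2-1}=\epsilon^2\langle x^{-1}\rangle_{r,\eta},\label{rules}\\
S_2&=&\epsilon^2\Big[\frac{1+\tau^2}{2}
+\frac{1-\tau^2}{2}\big(s_\beta^2|v_1|^2+c_\beta^2|u_1|^2\big)\Big].\nonumber
\end{eqnarray}
None of them contains $M_1$.

To derive these sum rules one does not have to diagonalize $Y$. Introduce the Hermitian $8\times8$ matrix and the vector
\begin{equation}
H=\frac1m\left(\begin{array}{cc}0&Y^*\\ Y&0\end{array}\right),\qquad t=(t_L,\,t_R^*).
\end{equation}
The eigenvectors of $H$ are $(n_j,\pm n_j^*)/\sqrt2$, with eigenvalues $\pm m_j/m$, and their scalar products with $t$ are $(O_j^L\pm O_j^R)/\sqrt2$. Hence $\int G\,d\nu=t^\dagger G(H)t$ for any function $G$. Now act with $Y$ on $t_{L,R}$ and eliminate $M_2$ and $\mu$ by means of eq.~(\ref{eig}). The result is $(H-1)t=g=(g_R^*,g_L)$, where
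\begin{eqnarray}
g_L=Yt_L/m-t_R^*&=&-\epsilon s_\beta\Big(\frac{\tau v_2}{\sqrt2},\,\frac{v_2}{\sqrt2},\,0,\,v_1\Big),\nonumber\\
g_R=Yt_R/m-t_L^*&=&-\epsilon c_\beta\Big(\frac{\tau u_2}{\sqrt2},\,\frac{u_2}{\sqrt2},\,-u_1,\,0\Big).
\label{g}
\end{eqnarray}
The first and the third of eqs.~(\ref{rules}) are $S_0=t^\dagger t$ and $S_2=g^\dagger g$. The second one follows from
$$
S_1=t^\dagger g=-\frac{\epsilon}{\sqrt2}\,{\rm Re}\,(s_\beta u_1v_2+c_\beta u_2v_1)
$$
and eq.~(\ref{uv}).

The origin of these relations is gauge invariance. Eq.~(\ref{g}) is the familiar identity which connects the gauge and the Goldstone boson couplings~\cite{CLT}, and relations of the type of $S_0$ and $S_1$ are used as unitarity checks of the MSSM couplings~\cite{Cho}. What we add is their use as moments of a positive distribution.

For the next section we note the estimates
\begin{equation}
-\frac{\epsilon^2}{2}\le S_1\le\epsilon\sqrt w,\qquad
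S_2\le\bar S(w)\equiv\epsilon^2\min\Big\{1,\ \frac{1+\tau^2}{2}+(1-\tau^2)w\Big\}.
\label{est}
\end{equation}
The first one holds because $1/x\ge-1/2$ at $y=\pm r$. The second one follows from $\langle x^{-1}\rangle^2\le\langle x^{-2}\rangle$ and eq.~(\ref{wid}). The third one uses $s_\beta^2|v_1|^2+c_\beta^2|u_1|^2\le\min(1,2w)$.

\section{Limits on the production cross-sections}
\label{sec:limits}

Since $F(a,b)$ is symmetric, $f'(1)=-k$, where
\begin{equation}
k=-\frac12\,\frac{d\ln\sigma_H}{d\ln m}>0 .
\end{equation}
Define the function $\phi$ and the constants $c_\pm$ by
\begin{equation}
f(y)=1-kx+x^2\phi(y),\qquad c_+=\sup\phi,\qquad c_-=-\inf\phi .
\label{phi}
\end{equation}
By (b), $\phi$ is bounded and Lipschitz, with $\phi\simeq k/y$ and $\phi'=O(y^{-2})$ at large $|y|$. Thus $c_\pm$ are finite and positive. Like $k$, they are fixed by the Standard Model spectrum $L$.

We now enclose $f$ between two parabolas, as in the classical Chebyshev--Markov moment problem~\cite{KS}. Integration of eq.~(\ref{phi}) gives
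\begin{equation}
-c_-S_2\ \le\ \frac{\sigma}{\sigma_H}-(1+w-kS_1)\ \le\ c_+S_2 .
\label{two}
\end{equation}
So, however strong the neutralino mixing, the chargino mass matrix determines $\sigma$ up to terms of order $\epsilon^2$. Using eq.~(\ref{est}) and $w-k\epsilon\sqrt w\ge-k^2\epsilon^2/4$, we get for all values of the parameters
\begin{equation}
1-\Big(\frac{k^2}{4}+c_-\Big)\frac{M_W^2}{m^2}\ \le\ \frac{\sigma}{\sigma_H(m)}\ \le\
2+\Big(\frac k2+c_+\Big)\frac{M_W^2}{m^2}.
\label{band}
\end{equation}

The lower limit has a second form, which needs only the tabulated curve $\sigma_H(m)$ and remains useful for very light charginos. It also allows one to leave out the lightest neutralino. Let $\sigma_\Delta\le\sigma$ be the contribution of the neutralinos with $|m_j-m|<\Delta$, and put
$$
q=\max\Big\{\frac23,\frac{m^2}{\Delta^2}\Big\},\qquad
N(w)=1+w-q\bar S(w),\qquad
D(w)=\frac{\epsilon\sqrt w}{2}+\frac{1+q}{4}\,\bar S(w).
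$$
Then, for all $M_1$, $M_2$, $\mu$ and $\tan\beta$,
\begin{equation}
\sigma_\Delta\ \ge\ \min_{0\le w\le1}\ N(w)\,\sigma_H\Big(m+m\,\frac{D(w)}{N(w)}\Big),
\label{floor}
\end{equation}
where the expression under the minimum is read as zero if $N\le0$.

Indeed, put $\lambda(y)=(3+y^2)/4$ and $\kappa(y)=(1-qx^2)_+$. One has $2\lambda\ge1+|y|$ and $2\lambda\ge3/2$. Both ${\cal A}$ and ${\cal V}$ are nonincreasing, so for $Q>2\lambda m$
$$
{\cal V}\Big(\frac{(1+y)^2m^2}{Q^2}\Big)\ge{\cal V}\Big(\frac{4\lambda^2m^2}{Q^2}\Big),\qquad
{\cal A}\Big(\frac{x^2m^2}{Q^2}\Big)\ge{\cal A}\Big(\frac{4x^2}{9}\Big)\ge\Big(1-\frac{2x^2}{3}\Big)_+ .
$$
Substitution into eq.~(\ref{F}) shows that for all real $y$
\begin{equation}
f(y)\ge\kappa(y)\,W(\lambda(y)).
\label{point}
\end{equation}
Where $\kappa>0$ one has $\big||y|-1\big|\le|x|<\Delta/m$. Therefore $\sigma_\Delta\ge\sigma_H\int W(\lambda)\,\kappa\,d\nu$. Next, $0\le1-\kappa\le qx^2$, $\lambda-1=x/2+x^2/4$ and $1-\lambda\le1/4$, so that
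\begin{eqnarray*}
N'&\equiv&\int\kappa\,d\nu\ \ge\ S_0-qS_2\ \ge\ N,\\
D'&\equiv&\int(\lambda-1)\kappa\,d\nu
=\frac{S_1}{2}+\frac{S_2}{4}+\int(1-\lambda)(1-\kappa)\,d\nu\ \le\ D .
\end{eqnarray*}
If $N>0$, property (c) and the Jensen inequality give
$$
\frac{\sigma_\Delta}{\sigma_H}\ \ge\ N'\,W\Big(1+\frac{D'}{N'}\Big)\ \ge\ N\,W\Big(1+\frac DN\Big),
$$
which proves eq.~(\ref{floor}).

The same argument bounds $c_-$ in terms of the slope $k$. By convexity $W(\lambda)\ge B\equiv1-kx-kx^2/2$, and $B\le1+k/2$. Eq.~(\ref{point}) with $q=2/3$ then gives $f\ge B-\frac23x^2(1+k/2)$, that is,
\begin{equation}
c_-\le\frac{4+5k}{6}.
\label{cm}
\end{equation}

The remaining weak process of Ref.~\refcite{BGKN}, $\tilde\chi_1^+\tilde\chi_1^-$ production, is elementary because the two masses are equal. For every quark flavour and every $Q$ its Born cross-section lies between the pure higgsino and the pure wino values. To see this, note that the left and right components of the chargino couple to the $Z$ boson with the effective isospins $T_L=(1+|v_1|^2)/2$ and $T_R=(1+|u_1|^2)/2$, both in $[1/2,1]$. For a quark of charge $e_q$ and isospin $T_q$ put $z_L=T_q-e_qs_W^2$, $z_R=-e_qs_W^2$ and
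$$
P(T)=\sum_{i=L,R}\Big[e_qs_W^2+\frac{z_i\,(T-s_W^2)\,Q^2}{c_W^2\,(Q^2-M_Z^2)}\Big]^2 ,
$$
where $s_W$ and $c_W$ stand for $\sin\theta_W$ and $\cos\theta_W$. The cross-section is proportional to
$$
P\Big(\frac{T_L+T_R}{2}\Big)\,{\cal V}\Big(\frac{4m^2}{Q^2}\Big)
+\frac{(T_L-T_R)^2}{8}\,P''\,{\cal A}\Big(\frac{4m^2}{Q^2}\Big).
$$
Since $0\le{\cal A}\le{\cal V}$, this lies between its first term and $\frac12[P(T_L)+P(T_R)]{\cal V}$. The polynomial $P$ increases for $T\ge s_W^2$, because $e_q(z_L+z_R)>0$ for both types of quarks. Hence the expression lies between $P(1/2){\cal V}$ and $P(1){\cal V}$, as stated.

\section{The smallest and the largest cross-section}
\label{sec:sharp}

The coefficients of $M_W^2/m^2$ in eq.~(\ref{band}) are not the best possible, and we now find the best ones. In this section $\epsilon$ is small and $f$ is regarded as given. All constants implied by the symbol $O$ depend only on $f$ and $\tau$. In particular, the estimates remain valid at level crossings, where the usual expansion in the mixing angles fails.

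At fixed $m$ and $\tan\beta$ the smallest cross-section is
\begin{equation}
\inf_{M_1,M_2,\mu}\frac{\sigma}{\sigma_H(m)}=1-C(\beta)\,\frac{M_W^2}{m^2}+O\Big(\frac{M_W^3}{m^3}\Big),
\label{min}
\end{equation}
where
\begin{equation}
C(\beta)=-\frac12\min_{r>1,\ \eta}\langle\psi\rangle_{r,\eta}
-\frac{\tau^2}{2}\min_{r_1\ge0,\ \eta_1}\langle\phi\rangle_{r_1,\eta_1},
\qquad \psi(y)=\frac{1+f(y)-kx}{x^2},
\label{C}
\end{equation}
and $\eta$, $\eta_1$ run over the interval $[-\sin2\beta,\sin2\beta]$. This coefficient obeys
\begin{equation}
0<C(\beta)\le\frac{k^2}{8}+\frac{\tau^2(4+5k)}{12}.
\label{Cb}
\end{equation}
For the largest cross-section there is no correction at all. There is a number $\epsilon_0>0$, depending only on $f$ and $\tau$, such that
\begin{equation}
\sup_{M_1,M_2,\mu}\sigma=2\sigma_H(m)\qquad\mbox{for }\ M_W/m<\epsilon_0 .
\label{max}
\end{equation}

Both proofs use the matrix $H_0$ obtained from $H$ by deleting the entries proportional to $M_W$. It consists of a bino, a wino and a higgsino block, with the eigenvalues $\pm|M_1|/m$, $\pm|M_2|/m$ and $\pm|\mu|/m$. For any Lipschitz function $G$ one has
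\begin{equation}
G(H)-G(H_0)=O(\epsilon).
\label{lip}
\end{equation}
This is a standard estimate~\cite{Bhatia}. Between eigenvectors of $H$ and $H_0$ with the eigenvalues $y$ and $y_0$, the matrix elements of $G(H)-G(H_0)$ and of $H-H_0$ are the same overlap multiplied by $G(y)-G(y_0)$ and by $y-y_0$, respectively. Summing their squares gives eq.~(\ref{lip}).

\subsection{The minimum}

From eqs.~(\ref{phi}), (\ref{lip}) and $g^\dagger g\le\epsilon^2$ we have
\begin{equation}
\frac{\sigma}{\sigma_H}=1+w-kS_1+g^\dagger\phi(H)g
=1+w-kS_1+g^\dagger\phi(H_0)g+O(\epsilon^3).
\label{exp}
\end{equation}
By eqs.~(\ref{two}) and (\ref{est}), every point with $\sigma\le\sigma_H$ satisfies $w-k\epsilon\sqrt w\le c_-\epsilon^2$, and so has $w=O(\epsilon^2)$. Let us evaluate eq.~(\ref{exp}) for such $w$.

The higgsino components of $g$ have a squared norm of at most $2\epsilon^2w$ and can be dropped. In the wino block $g$ equals $-\epsilon(c_\beta u_2^*,s_\beta v_2)/\sqrt2$, and in the bino block it is $\tau$ times this vector. The eigenvectors of these blocks are $(1,\pm e^{i\theta_i})/\sqrt2$, with $\theta_i=\arg M_i$. Apart from the factor $\tau^2$ for the bino, the weights of $g$ at $\pm|M_i|/m$ are therefore
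$$
\frac{\epsilon^2}{4}\big|c_\beta u_2^*\pm e^{-i\theta_i}s_\beta v_2\big|^2
=\frac{\epsilon^2}{4}\big[1\pm\eta_i+O(w)\big],
$$
where $\eta_i=\sin2\beta\,\cos(\theta_i-\arg u_2v_2)$.

Since $|u_1v_1|\le w$, eq.~(\ref{m2}) gives $\eta_2=\eta+O(w)$ and $|M_2|/m=r(1+O(w))$. As $y\phi'(y)$ is bounded, replacing $|M_2|/m$ by $r$ changes $\phi$ by $O(w)$. Thus, with $r_1=|M_1|/m$,
$$
g^\dagger\phi(H_0)g=\frac{\epsilon^2}{2}\big[\langle\phi\rangle_{r,\eta}
+\tau^2\langle\phi\rangle_{r_1,\eta_1}\big]+O(\epsilon^4).
$$
On the other hand, eqs.~(\ref{wid}) and (\ref{rules}) give $w-kS_1=\epsilon^2\langle x^{-2}-kx^{-1}\rangle_{r,\eta}+O(\epsilon^4)$. Noting that $\phi+2x^{-2}-2kx^{-1}=\psi$, we arrive at
\begin{equation}
\frac{\sigma}{\sigma_H}=1+\frac{\epsilon^2}{2}\big[\langle\psi\rangle_{r,\eta}
+\tau^2\langle\phi\rangle_{r_1,\eta_1}\big]+O(\epsilon^3).
\label{second}
\end{equation}

At large $r$ and $r_1$ the two averages behave as $-k\eta/r$ and $k\eta_1/r_1$. Each of them therefore tends to zero and takes negative values. Also, $\psi(y)>0$ for $y<1+1/k$. So both minima in eq.~(\ref{C}) are attained and are negative, the first one at $r\ge1+1/k$. This proves $C>0$. The upper estimate in eq.~(\ref{Cb}) follows from $\psi\ge x^{-2}-kx^{-1}\ge-k^2/4$ and eq.~(\ref{cm}).

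Eq.~(\ref{second}) now shows that no point lies below the right-hand side of eq.~(\ref{min}). To reach this value, take the minimizing $r$ and $\eta$, set $|M_2|=rm$ and $\sin2\beta\cos\theta_2=\eta$, and choose $\mu>0$ so that the light chargino has the mass $m$. Because $r\ge1+1/k$, the two charginos are well separated. Hence $w=O(\epsilon^2)$, and the actual $\ln r$ and $\eta$ differ from the chosen ones by $O(\epsilon^2)$. The modulus and the phase of $M_1$ are still free and give any $r_1$ and $\eta_1$. This completes the proof of eq.~(\ref{min}).

\subsection{The maximum}

Let $h=1-w$. Multiplying the gauginos by a phase and the higgsinos by the opposite phase changes only the phases of $M_1$, $M_2$ and $\mu$. Together with the freedom $u\to e^{i\gamma}u$, $v\to e^{-i\gamma}v$, this allows us to take $u_1,v_1\ge0$. Then $|u_1-v_1|\le\max(|u_2|^2,|v_2|^2)\le2h$.

We complete $t$ to an approximate eigenvector $z=(z_L,z_R^*)$ of $H$, with
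$$
z_L=\Big(0,\,v_1,\,\frac{u_2}{\sqrt2},\,-\frac{v_2}{\sqrt2}\Big),\qquad
z_R=\Big(0,\,u_1,\,\frac{u_2}{\sqrt2},\,-\frac{v_2}{\sqrt2}\Big).
$$
The difference $d=z-t$ lies in the higgsino block, and $d^\dagger d=h$. Put $J_\pm=(c_\beta u_2\pm s_\beta v_2)/\sqrt2$, so that $|J_\pm|\le\sqrt h$. Eq.~(\ref{eig}) gives
\begin{eqnarray*}
Yz_L/m-z_R^*&=&\epsilon\,\big(-\tau J_+,\ J_-,\ 0,\ s_\beta(u_1-v_1)\big),\\
Yz_R/m-z_L^*&=&\epsilon\,\big(-\tau J_+,\ -J_-,\ c_\beta(u_1-v_1),\ 0\big).
\end{eqnarray*}
Consequently
$$
\|(H-1)z\|=O(\epsilon\sqrt h),\qquad
z^\dagger(H-1)z=2\epsilon(u_1-v_1)\,{\rm Re}\,J_-=O(\epsilon h).
$$

With $K=f(H)-1$ the cross-section can be written as
\begin{equation}
\frac{\sigma}{\sigma_H}=2-h+z^\dagger Kz-2\,{\rm Re}\,d^\dagger Kz+d^\dagger Kd .
\label{three}
\end{equation}
By eq.~(\ref{phi}), $z^\dagger Kz=O(\epsilon h)$. Since $|f(y)-1|\le{\rm const}\,|x|$, we have $\|Kz\|=O(\epsilon\sqrt h)$ and $d^\dagger Kz=O(\epsilon h)$. In the last term eq.~(\ref{lip}) allows us to replace $H$ by $H_0$ with an error $O(\epsilon h)$. The relevant eigenvalues of $H_0$ are $\pm|\mu|/m$. The smallest singular value of $X$ does not exceed the norm of its second column, so $|\mu|/m\ge1-\sqrt2\epsilon$. Properties (a) and (b) then give $f(\pm|\mu|/m)-1\le O(\epsilon)$. Altogether
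\begin{equation}
\frac{\sigma}{\sigma_H}\le2-h\,(1-\epsilon/\epsilon_0)
\end{equation}
for some $\epsilon_0>0$. When $|\mu|\to\infty$ one has $h\to0$, and the right-hand side of eq.~(\ref{three}) tends to 2. This proves eq.~(\ref{max}).

\section{Rates and signatures at the LHC}
\label{sec:lhc}

To see the size of the effects, recall that the tabulated pure wino cross-section at 13~TeV, summed over the charges, is about 1.8~pb at $m=200$~GeV, 0.39~pb at 300~GeV and 0.046~pb at 500~GeV~\cite{NLL,WG}. This is close to the law $m^{-4}$, which corresponds to $L\propto Q^{-5}$ and $k=2$. The numbers in this section are estimates made with this approximation and with $\tau^2=0.287$. The results of Sections~\ref{sec:limits} and \ref{sec:sharp} do not depend on it.

For such a spectrum $f$ is given by the series (\ref{series}) of the Appendix. Its first terms show that $\psi$ has a minimum of about $-0.88$ near $y=2.2$. The function $\phi$ has a minimum of about $-1.32$ near $y=-0.6$ and a maximum of about $3.7$ near $y=0.3$. Hence
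\begin{equation}
C\approx0.63\qquad\mbox{for }\ \tan\beta=1,
\end{equation}
and the smallest rate occurs at $\mu\approx m$, $M_2\approx2.2\,m$, $M_1\approx-0.6\,m$. Here the wino pushes the charged higgsino down, while the bino pushes a neutral higgsino up. The same choice of signs is known from the study of inverted chargino--neutralino spectra~\cite{KMR}. For $\tan\beta\to\infty$ the two signs of $y$ enter with equal weights and nearly compensate each other, leaving $C\approx0.05$. The limits are collected in Table~\ref{tab}.

\begin{table}[h]
\tbl{Limits on the chargino--neutralino cross-section in units of $\sigma_H(m)$, estimated for $\sigma_H\propto m^{-4}$. In the last column the $O(\epsilon^3)$ term is omitted.}
{\begin{tabular}{@{}ccccc@{}} \toprule
$m$ (GeV) & Lower limit on $\sigma$, & Lower limit on $\sigma_{m/2}$, & Upper limit, & Minimum (\ref{min}),\\
 & eq.~(\ref{floor}) & eq.~(\ref{floor}) & eq.~(\ref{band}) & $\tan\beta=1$\\
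\colrule
125 & 0.36 & 0 & 4.0 & 0.74\\
200 & 0.67 & 0.20 & 2.8 & 0.90\\
300 & 0.83 & 0.56 & 2.35 & 0.95\\
500 & 0.93 & 0.83 & 2.13 & 0.98\\
\botrule
\end{tabular}\label{tab}}
\end{table}

For example, no choice of mixing or phases brings the cross-section below about 0.6~pb for a 200~GeV chargino, or below about 0.16~pb for a 300~GeV one. If the lightest neutralino has a mass of at most $m/2$, it does not contribute to $\sigma_{m/2}$. The third column then limits from below the rate of events in which both produced particles decay. These are the events behind the trilepton and dilepton plus jets signatures of Ref.~\refcite{BGKN}. The division of this rate among the final states still depends on the neutralino branching ratios.

\section{Conclusion}

In the MSSM with heavy scalars the chargino mass alone confines the chargino--neutralino cross-section to an explicit interval, for all mixings and CP phases and to all orders in QCD. For small $M_W/m$ the upper end of the true range is exactly the pure wino value. The lower end is below the pure higgsino value by the amount (\ref{min}). Thus the higgsino cross-section is not strictly a conservative choice, while eq.~(\ref{floor}) provides one that is.

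Electroweak loops and squark exchange are not included, and we have said nothing about gluino production or detector acceptance. We have also not optimized $\epsilon_0$, and do not claim that eq.~(\ref{max}) is proved for the masses of Table~\ref{tab}. The limits established for those masses are eqs.~(\ref{band}) and (\ref{floor}).

\appendix

\section{Cross-section in terms of the Drell--Yan spectrum}

We use the standard factorization of processes mediated by a colourless $s$-channel boson. At the lowest electroweak order the amplitudes for $\ell\nu_\ell$ and for $\tilde\chi^\pm\tilde\chi^0$ production contain the same hadronic current and the same $W$ propagator. The quarks coupled to the $W$ boson are taken to be massless, so this current is conserved. After integration over the phase space of the pair at fixed total momentum, only the transverse part of the final state tensor contributes. The ratio of the two cross-sections at a given $Q$ is the ratio of these transverse parts, whatever the QCD corrections are.

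For a vector vertex and masses $a$ and $b$, the transverse part is proportional to the spatial trace of the tensor in the rest frame of the pair,
$$
4\big[3(p_1\cdot p_2+ab)-2{\bf p}^2\big]
=4Q^2\Big(1-\frac{(a-b)^2}{Q^2}\Big)\Big(1+\frac{(a+b)^2}{2Q^2}\Big).
$$
The phase space adds the factor
$$
R=\Big(1-\frac{(a-b)^2}{Q^2}\Big)_+^{1/2}\Big(1-\frac{(a+b)^2}{Q^2}\Big)_+^{1/2}.
$$
Relative to the massless case this gives the product ${\cal AV}$ of eq.~(\ref{F}). For an axial vertex one changes $b\to-b$, and there is no interference. The squared vector and axial couplings are $g_2^2|O_j^L\pm O_j^R|^2/4$, while for leptons their sum is $g_2^2/4$. This proves eq.~(\ref{master}).

Property (a) follows from two observations. For $b\ge a>0$ the arguments of both ${\cal A}$ and ${\cal V}$ grow with $b$. For $b\ge0$ the change $b\to-b$ lowers ${\cal AV}$ by $6abR/Q^2$.

Property (c) follows from ${\cal V}'(z)=-\frac34z(1-z)^{-1/2}\le0$ for $0\le z<1$ and from
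$$
\frac{d\sigma_H(a)}{da}=8\int_1^\infty\frac{ds}{s^2}\,L(2as)\,{\cal V}'(s^{-2}).
$$
This expression is nonpositive. For $2a\ge m$ it is also nondecreasing in $a$, because $L$ is nonincreasing.

For property (b) put $\xi=\alpha(1-\alpha)$ and ${\cal M}^2=\alpha a^2+(1-\alpha)b^2$. Above the threshold the condition $\xi Q^2>{\cal M}^2$ selects an interval of $\alpha$ of length $R$, centred at $\frac12+(b^2-a^2)/2Q^2$. Below the threshold it is never satisfied. Direct integration gives
$$
{\cal AV}=\int_0^1d\alpha\;\theta(\xi Q^2-{\cal M}^2)\Big[6\xi-\frac{3({\cal M}^2-ab)}{Q^2}\Big].
$$
Therefore
\begin{equation}
F(a,b)=2\int_0^1d\alpha\,\big[6\xi\,G_0(E)-3({\cal M}^2-ab)\,G_1(E)\big],
\label{feyn}
\end{equation}
where
$$
E=\frac{a^2}{1-\alpha}+\frac{b^2}{\alpha},\qquad G_n(E)=\int_{Q^2>E}\frac{dQ}{Q^{2n}}\,L(Q).
$$
The functions $G_n$ are smooth for $E\ge m^2$ and vanish at large $E$. For $a=m$ and $b\ne0$ the integrand vanishes near $\alpha=0$ and $\alpha=1$, so $F$ is smooth in $b$. For all $b$, the derivative of the integrand with respect to $b$ involves $\partial_bE=2b/\alpha$ only in the combinations
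$$
\xi\,\partial_bE=2b(1-\alpha),\qquad
({\cal M}^2-ab)\,\partial_bE=2(a-b)\Big[ab-(1-\alpha)\frac{b^2}{\alpha}\Big].
$$
Both are bounded on the support of the integrand, where $b^2/\alpha\le E$ is bounded. Hence $f$ is Lipschitz. It is also bounded, since ${\cal AV}\le\theta(Q-m)$.

Finally, for the spectrum $L\propto Q^{-5}$ used in Section~\ref{sec:lhc}, eq.~(\ref{feyn}) becomes
$$
f(y)=\frac{140}{3}\int_0^1d\alpha\,\xi^3\Big[\frac{2}{(\alpha+(1-\alpha)y^2)^2}
+\frac{y}{(\alpha+(1-\alpha)y^2)^3}\Big].
$$
Expanding the denominators about $\alpha=1/2$ one finds
\begin{equation}
f(y)=\frac{8}{3(1+y^2)^2}\sum_{j=0}^\infty(2j+1)\,a_j\Big(\frac{1-y^2}{1+y^2}\Big)^{2j}
\Big[1+\frac{(j+1)y}{1+y^2}\Big],
\label{series}
\end{equation}
with $a_0=1$ and $a_{j+1}=a_j(2j+1)/(2j+9)$. For instance, $f(-1)=1/3$, $f(-0.6)\approx0.81$, $f(0.3)\approx4.2$ and $f(2.25)\approx0.125$.

\end{document}
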